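\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\pmn}{\mathrm{pm}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{\textbf{\Large Growth Rates of Meanders on Closed Surfaces,}\\
\textbf{\Large via Cuts into Planar Pieces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
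\maketitle

\begin{abstract}
We study meanders on closed surfaces, that is, filling pairs of transversal simple closed curves, counted by their number of crossings. Let $R$ be the growth rate per crossing of the classical plane meanders. We prove that the number $\pmn_n$ of projective meanders has growth rate exactly $R$, which determines the exponential order in the enumeration problem of Lando and Zvonkin. We also show that $\pmn_{n+2}/\pmn_n\to R^2$.

On every closed surface other than the sphere and the projective plane, we prove that the growth rate of meanders exists and does not depend on the surface. It is the larger of two planar constants: the growth rate of semi-meanders, and that of pairs of arcs with common endpoints. Whether this common value equals $R$ is not decided here. We do prove that the growth rate is $R$, on any surface, when both curves are required to be separating.
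\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsubsection*{Setting of the paper}

A closed meander consists of a line in the plane, the \emph{river}, and a simple closed curve, the \emph{road}, which meets the river transversally. Let $M_k$ be the number of closed meanders with $2k$ crossings, up to deformation. The limit
\[
R:=\lim_{k\to\infty}M_k^{1/2k}
\]
exists, but its value is unknown. Albert and Paterson \cite{AP} proved that $11.380\le R^2\le 12.901$, the upper bound was recently lowered to $12.806$ in \cite{CDDV}, and numerical work gives $R^2\approx12.263$ \cite{JG}.

After adding a point at infinity, the river becomes a second closed curve on the sphere. In this form the definition makes sense on every closed connected surface $\Sigma$, orientable or not. A \emph{meander on $\Sigma$} is an ordered pair of transversal simple closed curves which \emph{fill} $\Sigma$, in the sense that they cross and all components of their complement are discs. We write $m_\Sigma(n)$ for the number of meanders on $\Sigma$ with $n$ crossings, up to homeomorphism.

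Lando and Zvonkin \cite{LZ} took up the asymptotic enumeration of meanders in the plane and in the projective plane. Meanders of higher genus appear in the work of Di Francesco, Golinelli and Guitter \cite{DGG97}. Their description of meanders by two-dimensional quantum gravity \cite{DGG00} leads one to expect that the topology affects only a polynomial factor in the asymptotics. At the exponential level there are thus two basic questions:
\begin{itemize}
\item Do projective meanders have growth rate $R$?
\item Do meanders on a given surface have a growth rate, and does it depend on the surface?
\end{itemize}
To our knowledge, both have remained open. Precise asymptotics in higher genus are known when the number of bigons is fixed \cite{DGZZ}, but in that regime the count grows only polynomially.

\subsubsection*{Projective meanders}

A \emph{projective meander} is a simple closed curve in $\RP$ which crosses a fixed line transversally. Cutting along the line produces a disc. So a projective meander with $n$ crossings is described by a non-crossing perfect matching of $\{1,\ldots,2n\}$ which, together with the pairs $\{i,n+i\}$ for $1\le i\le n$, forms a single cycle. We denote the number of these matchings by $\pmn_n$. The sequence starts with $1,2,2,8$.

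\begin{thm}\label{thm:proj}
There is a constant $C$ such that, for every $n\ge2$,
\begin{equation}\label{eq:proj}
M_{\lceil n/2\rceil}\ \le\ \pmn_n\ \le\ R^n\exp\bigl(C\sqrt n\,\log n\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:projlim}
\lim_{n\to\infty}\pmn_n^{1/n}=R
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\pmn_{n+2}}{\pmn_n}=R^2 .
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The lower bound in \eqref{eq:proj} is elementary, and the content of the theorem is the upper bound. The obvious upper bound is the Catalan number $\Cat_n$, whose growth rate is $4$, while $R\approx3.502$.
\item The second limit in \eqref{eq:projlim} is deduced from the first by the method that Argunov \cite{Arg} used for the ratio $M_{k+1}/M_k$.
\item We do not determine the polynomial correction to $R^n$.
\end{enumerate}
\end{rem}

\subsubsection*{The other surfaces}

Here the answer involves two more families of curves on the sphere. Fix a simple arc from the south pole to the north pole, and use it as the river. Let $\overline M_n$ count the simple closed roads which cross it $n$ times. These are the \emph{semi-meanders}, familiar from the stamp folding problem. Let $\widetilde M_n$ count the simple roads which also run from the south pole to the north pole, and which cross the river $n$ times in between. Both counts are up to orientation-preserving homeomorphisms fixing the poles. Put
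\[
\overline R:=\lim_{n\to\infty}\overline M_n^{\,1/n},\qquad
\widetilde R:=\lim_{n\to\infty}\widetilde M_n^{\,1/n},\qquad
\widehat R:=\max\bigl(\overline R,\widetilde R\bigr).
\]
These limits exist, and $R\le\overline R\le\widehat R\le4$ (see Lemma~\ref{lem:fekete}).

\begin{thm}\label{thm:genus}
Let $\Sigma$ be a closed connected surface other than the sphere and the projective plane. Then
\[
\lim_{n\to\infty}m_\Sigma(n)^{1/n}=\widehat R .
\]
More precisely, there are constants $c,C$, depending on $\Sigma$, such that for all large $n$
\begin{equation}\label{eq:genus}
n^{-C}\max\bigl(\overline M_{n-c},\widetilde M_{n-c}\bigr)\ \le\ m_\Sigma(n)\ \le\ \widehat R^{\,n}\exp\bigl(Cn^{3/4}\log n\bigr).
\end{equation}
\end{thm}

In particular, the growth rate is the same in every genus $g\ge1$. The projective plane behaves differently because of a parity condition, which can be imposed on any surface. Call a closed curve on $\Sigma$ \emph{balanced} if its intersection number with every two-sided simple closed curve is even. This depends only on the homology class of the curve modulo~$2$. Separating simple closed curves are balanced. On $\RP$ every curve is balanced, because there every two-sided simple closed curve bounds a disc. Let $b_\Sigma(n)$ be the number of meanders on $\Sigma$ with $n$ crossings in which both curves are balanced.

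\begin{thm}\label{thm:bal}
For every closed connected surface $\Sigma$ there is a constant $C$ such that
\begin{equation}\label{eq:bal}
b_\Sigma(n)\le R^n\exp\bigl(C\sqrt n\,\log n\bigr),\qquad n\ge2 .
\end{equation}
If $b_\Sigma(n_0)>0$, then $b_\Sigma(n)^{1/n}\to R$ as $n\to\infty$ with $n\equiv n_0\pmod 2$. The same statements hold with ``separating'' in place of ``balanced''.
\end{thm}

Thus the growth rate of meanders on closed surfaces takes at most two values, $R$ and $\widehat R$. (On the sphere, $n$ must be even.) We do not prove that the two coincide, but the theorems above reduce this to a question about the sphere.

\begin{cor}\label{cor:equiv}
The following are equivalent:
\begin{enumerate}
\item Meanders have growth rate $R$ on every closed connected surface.
\item Meanders have growth rate $R$ on some closed connected surface other than the sphere and the projective plane.
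\item $\overline R=R$ and $\widetilde R\le R$.
\end{enumerate}
\end{cor}

The equality $\overline R=R$ is predicted in \cite{DGG00}, and remains unproved.

\subsubsection*{The method}

For graphs, it is known that the growth constant on a fixed surface equals the planar one \cite{McD,CFGMN}. One way to see this is to make the graph planar by a small modification, and our proofs start in the same way. The difficulty for meanders is that cutting breaks each of the two curves into many arcs. These have to be reconnected in the plane, with few new crossings.

We show that this can be done whenever each face of each planar piece contains an even number of loose ends of the road, and an even number of loose ends of the river. For balanced curves this condition is automatic. In general it fails, for instance when a curve passes once through a long thin handle. We then make further cuts, until each piece has at most two offending faces. A piece with two such faces can be completed to one of the objects counted by $\overline M_n$ or $\widetilde M_n$.

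\subsubsection*{Organization of the paper}

Section~\ref{sec:back} sets up the diagrams that we work with, and a way of counting modifications of them. Section~\ref{sec:close} explains how to reconnect a planar diagram. Sections~\ref{sec:cut} and~\ref{sec:odd} describe the two rounds of cuts. Section~\ref{sec:sums} gives the constructions needed for the lower bounds, and Section~\ref{sec:proofs} contains the proofs of the results stated above. The letter $C$ stands for a constant that may change from line to line, and that depends at most on the surface $\Sigma$.

\section{Background on Diagrams and Their Growth Rates}\label{sec:back}

\begin{defn}\label{def:diagram}
\begin{enumerate}
\item A \emph{ribbon graph} is a finite graph thickened to a compact surface with boundary, with a disc for each vertex and a band for each edge (see \cite{MT}). It need not be connected or orientable. Its boundary circles are called \emph{faces}. Capping every face with a disc turns each component into a closed surface. The \emph{Euler genus} $\eg$ of the ribbon graph is the sum of the numbers $2-\chi$ over these surfaces. The ribbon graph is \emph{planar} if $\eg=0$.
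\item A \emph{diagram} is a ribbon graph in which every vertex has degree $4$ (a \emph{crossing}) or degree $1$ (an \emph{end}), and whose edges are coloured red and blue so that the colours alternate around each crossing. Diagrams are counted up to colour-preserving isomorphism.
\item By going straight through the crossings, we divide the edges of each colour into \emph{strands}. A strand is either a \emph{loop}, or an \emph{arc} joining two ends.
\item Every end lies on exactly one face. The \emph{parity} of a face is the element of $(\mathbb Z/2)^2$ given by its number of red ends and its number of blue ends. A face is \emph{even} if its parity is $(0,0)$, and \emph{odd} otherwise.
\end{enumerate}
\end{defn}

We colour the road red and the river blue. A meander on $\Sigma$ is then the same thing as a connected diagram which consists of one red loop and one blue loop, and whose closed surface is $\Sigma$. When $\Sigma$ is the sphere, we call it a \emph{plane meander}.

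Since every arc has two ends, the parities of the faces of a connected diagram add up to zero. So a connected diagram cannot have exactly one odd face, and if it has exactly two, then they have the same parity.

\begin{defn}\label{def:moves}
A \emph{move} on a diagram is one of the following operations.
\begin{enumerate}
\item \emph{Cutting} an edge in its middle, which creates two ends.
\item \emph{Joining} two ends of the same colour which lie on different edges, with or without a twist.
\item Adding or deleting a component which is either a single edge with two ends, or a single crossing with four ends.
\end{enumerate}
Every move can be undone by a move.
\end{defn}

\begin{lem}\label{lem:cut}
Cutting an edge does not increase the Euler genus. If the two sides of the edge lie on different faces, then cutting it does not change the number of components. In that case the two faces merge into one, whose parity is the sum of their parities, and the other faces are unchanged.
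\end{lem}

\begin{proof}
We have $\eg=2c-V+E-F$, where $c,V,E,F$ count components, vertices, edges and faces. A cut increases $V$ by $2$ and $E$ by $1$. If the edge is a bridge, then $c$ and $F$ each increase by $1$, and $\eg$ is unchanged. Otherwise $c$ is unchanged and $F$ changes by at most $1$, so $\eg$ does not increase.

An edge whose sides lie on different faces is not a bridge, and cutting it merges these faces. The two new ends have the same colour and both lie on the merged face, so they do not affect its parity.
\end{proof}

\begin{lem}\label{lem:count}
Let $N\ge2$ and $K\ge1$, and let $\cA,\cB$ be finite sets of diagrams. Suppose that every member of $\cA$ has at most $N$ vertices, and can be turned into a member of $\cB$ by at most $K$ moves. Then
\[
|\cA|\le (N+K)^{CK}\,|\cB| .
\]
\end{lem}

\begin{proof}
All diagrams met along the way have at most $N+5K$ vertices. Each of them admits at most $C(N+5K)^2$ moves. Since moves can be undone, every member of $\cA$ is reached from a member of $\cB$ by at most $K$ choices of such a move.
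\end{proof}

\subsubsection*{Band moves and the three planar families}

\begin{defn}\label{def:band}
Consider red and blue strands drawn on the sphere. Let $e$ be a blue edge which joins crossings $u,v$ lying on different red strands, and choose a side of $e$. Cut the two red edges which leave $u$ and $v$ on that side, close to $u$ and $v$. Reconnect the four loose ends by two segments parallel to $e$. We call this a \emph{band move} along $e$. Band moves along red edges are defined in the same way.
\end{defn}

A band move consists of four moves. It takes place near $e$, and creates no crossing. If at least one of the two red strands is a loop, it merges them into a single strand. This is the usual exchange of two neighbouring arches of a non-crossing matching, whose effect on the number of components is discussed in \cite{Sav} and \cite[Section 4]{GNP}.

\begin{lem}\label{lem:fekete}
The limits $R,\overline R,\widetilde R$ exist and are at most $4$. One has $R\le\overline R$, and
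\begin{equation}\label{eq:fekete}
M_k\le R^{2k},\qquad \overline M_n\le\overline R^{\,n},\qquad \widetilde M_n\le\widetilde R^{\,n},\qquad k,n\ge1 .
\end{equation}
\end{lem}

\begin{proof}
The argument is standard. Cutting along the river shows that $M_k\le\Cat_k^2$, $\overline M_n\le\Cat_n$ and $\widetilde M_n\le\Cat_{n+1}$.

Each of the three sequences is supermultiplicative. Indeed, place two configurations one after the other along the river. For $\widetilde M$, join the two roads at the pole where the configurations meet. For $M$ and $\overline M$, merge the two roads by a band move on the left side of the river edge between the configurations. The only red edges between the two groups of crossings are the new ones, so the construction can be undone once the two sizes are known. Fekete's lemma now gives the limits and \eqref{eq:fekete}.

Finally, cutting the river of a closed meander at infinity shows that $M_k\le\overline M_{2k}$.
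\end{proof}

\begin{defn}\label{def:tube}
A \emph{tube} is a diagram with at least one crossing, of one of the following kinds:
\begin{enumerate}
\item a plane meander;
\item the diagram of a semi-meander, possibly with the two colours exchanged;
\item the diagram obtained from a configuration counted by $\widetilde M_n$ by separating the road from the river at both poles.
\end{enumerate}
\end{defn}

By \eqref{eq:fekete}, there are at most $R^n$ plane meanders and at most $4\widehat R^{\,n}$ tubes with $n$ crossings. In the other direction, a plane meander with $2k$ crossings arises from at most $8k$ of the configurations counted by $M_k$: one chooses an edge of the river, a direction on it and a side of it. Similarly, a tube arises from at most $8$ of the configurations counted by $\overline M_n$, or by $\widetilde M_n$: one chooses an orientation of the sphere and the ends that go to the south pole.

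\section{Reconnecting a Planar Diagram}\label{sec:close}

\begin{prop}\label{prop:close}
Let $D$ be a connected planar diagram with $n\ge1$ crossings, $K$ ends and $L$ loops, and with at most two odd faces. Then $D$ can be turned into a tube with at most $n+K$ crossings by at most $C(K+L)$ moves. If $D$ has no odd face, then this tube is a plane meander.
\end{prop}

\begin{proof}
Draw $D$ on the sphere. We first close up the ends, and then merge the strands.

\medskip\noindent\textbf{Closing up the ends.}
Consider a face, and list its ends in their order along the boundary, starting anywhere. Pair the first red end with the second, the third with the fourth, and so on. Do the same with the blue ends. The last end of a colour is left over exactly when that colour has odd parity in the face.

In the disc bounded by the face, choose a collar of the boundary with a depth coordinate in $[0,3]$. Connect each red pair by a path which goes straight in to depth $1$, runs parallel to the boundary in the order of the list, and comes straight back. Connect each blue pair in the same way at depth $2$. Extend each leftover end straight in to depth $3$. If there are two leftover ends, extend them further until they meet at the centre of the disc. This meeting point will be a pole, and is not a vertex of the diagram.

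Paths of the same colour are disjoint. The segment which starts at a blue end crosses at most one red path, at depth $1$. The segment which starts at a leftover red end crosses at most one blue path, at depth $2$. There are no other new crossings. Doing this in all faces therefore adds at most $K$ crossings, and takes at most $CK$ moves.

The new diagram is connected and planar, and has at most $L+K/2$ loops. If $D$ had no odd face, the new diagram has no arcs. Otherwise $D$ had two odd faces of the same parity. Then there is exactly one arc of each colour that is odd in these faces, and it runs from one of the two discs to the other. If both colours are odd, both arcs run from one pole to the other.

\medskip\noindent\textbf{Merging the strands.}
Suppose that there are at least two red strands. By connectivity, there is a path in the diagram from a crossing on one of them to a crossing on another. Red edges do not lead from one red strand to another, so some blue edge on this path joins crossings on different red strands. At most one of these two strands is an arc. A band move along this edge therefore merges them.

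The band move lowers the number of loops by one. It keeps the diagram connected and planar, and does not affect the crossings, the blue strands, or the positions of the ends and poles. The same can be done with the colours exchanged. After at most $L+K/2$ band moves, one strand of each colour remains. The result is a tube, and it is a plane meander if there were no arcs.
\end{proof}

\begin{rem}
The pairings used above have no nested arches, which is why the number of new crossings is linear in $K$. Two arbitrary non-crossing pairings could cross each other on the order of $K^2$ times. Pairings of bounded depth were studied as halves of meanders in \cite{GNP}, where they are called shallow.
\end{rem}

Let $\cP(n,K)$ be the set of planar diagrams with $n$ crossings, at most $K$ ends and at most two loops, in which every component has at most two odd faces. Let $\cP_0(n,K)$ be the subset of those with no odd face.

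\begin{cor}\label{cor:planarcount}
For all $n,K\ge2$,
\[
|\cP(n,K)|\le(n+K)^{CK}\,\widehat R^{\,n},\qquad
|\cP_0(n,K)|\le(n+K)^{CK}\,R^n .
\]
\end{cor}

\begin{proof}
Every component contains an arc or a loop, so a member of $\cP(n,K)$ has at most $K/2+2\le2K$ components. Delete the components without crossings, and apply Proposition~\ref{prop:close} to the others. After at most $CK$ moves we have a disjoint union of at most $2K$ tubes, with at most $n+K$ crossings in total.

Choose the number of tubes, then their sizes, and then the tubes themselves. This shows that there are at most
\[
2K\,\bigl(4(n+K)\bigr)^{2K}\,\widehat R^{\,n+K}
\]
such unions. Since $\widehat R\le4$, the first inequality follows from Lemma~\ref{lem:count}. For a member of $\cP_0(n,K)$ all the tubes are plane meanders, so $\widehat R$ can be replaced by $R$.
\end{proof}

\section{Cutting a Meander into Planar Pieces}\label{sec:cut}

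We use the separator theorem of Alon, Seymour and Thomas \cite{AST}. It states that a graph with $m$ vertices and no minor isomorphic to the complete graph on $h$ vertices has a set of at most $h^{3/2}\sqrt m$ vertices whose removal leaves only components with at most $2m/3$ vertices.

\begin{prop}\label{prop:planarize}
Every meander on $\Sigma$ with $n$ crossings can be made into a planar diagram by cutting at most $C\sqrt n$ edges.
\end{prop}

\begin{proof}
Let $g$ be the Euler genus of $\Sigma$, and choose $h$ so that the complete graph on $h$ vertices does not embed in $\Sigma$. Then no graph drawn on $\Sigma$ has it as a minor.

We proceed in rounds. In each round, consider every component of the current diagram which is not planar as a ribbon graph. Apply the separator theorem to the graph formed by its crossings, and cut all edges of that graph which are incident with the separator. Each crossing of the separator becomes a planar component on its own.

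After $i$ rounds, every non-planar component has at most $(2/3)^in$ crossings, so the process terminates. By Lemma~\ref{lem:cut}, there are never more than $g$ non-planar components. The total number of cuts is therefore at most
\[
\sum_{i\ge0}4g\,h^{3/2}\sqrt{(2/3)^i\,n}\ \le\ C\sqrt n .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:balanced}
If both curves of a meander on $\Sigma$ are balanced, then a diagram obtained from it by cutting edges has no odd face.
\end{lem}

\begin{proof}
Remove a small open interval from the curves at each cut. The cut diagram is a thin regular neighbourhood in $\Sigma$ of what remains. Each of its faces is a boundary circle of this subsurface, and so is a two-sided simple closed curve in $\Sigma$. This curve crosses the original road once at each red end of the face, and nowhere else. The number of red ends is therefore even. The same applies to the river and the blue ends.
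\end{proof}

\section{Reducing the Number of Odd Faces}\label{sec:odd}

When the curves are not balanced, a planar piece may have many odd faces, far apart from each other. The next proposition deals with these. Its first step is the familiar division of a planar graph into layers according to the distance from a vertex, as in \cite{Baker}.

The \emph{dual graph} of a connected diagram has the faces as its vertices, and each edge of the diagram joins the faces on its two sides. Distances in this graph are called \emph{dual distances}.

\begin{prop}\label{prop:odd}
Let $D$ be a connected planar diagram with $n\ge1$ crossings and $K$ ends, and let $k\ge1$ be an integer. By cutting at most
\[
\frac{2n}{k}+6Kk
\]
edges, one can arrange that every component has at most two odd faces.
\end{prop}

\begin{proof}
Draw $D$ on the sphere. Fix a crossing $o$, and define the \emph{level} of a crossing to be its graph distance from $o$. For $0\le r<k$, let $X_r$ be the set of edges which join a crossing of level $j$ to a crossing of level $j+1$, for some $j\equiv r\pmod k$. These $k$ sets are disjoint, and there are at most $2n$ edges between crossings. So we can choose $r$ with $|X_r|\le 2n/k$.

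Cut the edges of $X_r$, and let $P_1,\ldots,P_s$ be the resulting components. Each contains a crossing. We view them as pairwise disjoint closed subsurfaces of the sphere. Every face of $P_i$ bounds a disc which is a component of the complement of $P_i$. We call it the \emph{disc of the face}.

\medskip\noindent\textbf{Step 1.}
\emph{Each $P_i$ has a face $f_i$ which is within dual distance $2k$, in $P_i$, of all its faces.}

If $P_i$ contains $o$, let $f_i$ be a face incident with $o$. In this case the crossings of $P_i$ have level at most $r\le k-1$, and a shortest path from any of them to $o$ stays in $P_i$.

Otherwise the levels of the crossings of $P_i$ lie between $j+1$ and $j+k$, for some $j\ge0$ with $j\equiv r\pmod k$. The subgraph of $D$ spanned by the crossings of level at most $j$ is connected and disjoint from $P_i$. It therefore lies in the disc of a single face of $P_i$, which we take as $f_i$. Start at any crossing of $P_i$, and follow a shortest path to $o$. After at most $k-1$ edges, all in $P_i$, the path reaches a crossing of level $j+1$. Its next edge has been cut and leads into the disc of $f_i$. So that crossing is incident with $f_i$.

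In both cases, every crossing of $P_i$ is joined to a crossing incident with $f_i$ by a path in $P_i$ which contains at most $k$ crossings. Adjacent crossings have a face in common, and two faces at the same crossing are at dual distance at most $2$. Since every face is incident with a crossing, the claim follows.

\medskip\noindent\textbf{Step 2.}
\emph{Let $d_i$ be the number of odd faces of $P_i$. Then}
\begin{equation}\label{eq:branch}
\sum_{i:\ d_i\ge3}d_i\ \le\ 3K .
\end{equation}

Extend the strands of $D$ slightly beyond each of the $K$ ends of $D$, so that they leave the subsurfaces $P_i$, and put a marker at each of the $K$ tips. The ends on a face of $P_i$ now correspond to the points where the extended strands of $D$ cross that face. If the disc of the face contains no marker, then every strand which enters the disc also leaves it, and the face is even. Hence the disc of every odd face contains a marker.

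Form a graph $\cT$ whose vertices are $P_1,\ldots,P_s$ and the components of the complement of their union. Its edges are the boundary circles of the $P_i$, each joining the two regions on its sides. Every such circle separates the sphere, so $\cT$ is a tree. The discs of the faces of $P_i$ correspond to the branches of $\cT$ at $P_i$.

Let $\cT'$ be the smallest subtree that contains all regions with markers. It has at most $K$ leaves. If $d_i\ge3$, then at least $d_i$ branches at $P_i$ contain markers, so $P_i$ is a vertex of degree at least $d_i$ in $\cT'$. In a tree with at most $K$ leaves, the sum of $\deg(v)-2$ over the vertices of degree at least $3$ is at most $K$. Since $d\le3(d-2)$ for $d\ge3$, we obtain \eqref{eq:branch}.

\medskip\noindent\textbf{Step 3.}
\emph{Merging the odd faces.}

For each $i$ with $d_i\ge3$, take a tree of shortest paths from $f_i$ in the dual graph of $P_i$. Cut the edges which lie on the paths of this tree from $f_i$ to the odd faces. By Step 1, there are at most $2kd_i$ such edges.

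These edges form a tree in the dual graph, so each of them, at the moment it is cut, has different faces on its two sides. By Lemma~\ref{lem:cut}, $P_i$ stays connected and all its odd faces become part of one face. A connected diagram cannot have exactly one odd face, so now it has none.

By \eqref{eq:branch}, this step takes at most $6Kk$ cuts. The components that it leaves untouched have at most two odd faces.
\end{proof}

\section{Connected Sums of Meanders}\label{sec:sums}

For the lower bounds we need to change the surface while keeping the curves filling.

\begin{defn}
A crossing of a meander is \emph{good} if its four corners lie on four different faces.

Let $D$ be a meander on $\Sigma$ with a good crossing $v$, and let $D'$ be a meander on $\Sigma'$ with any crossing $v'$. Remove small discs around $v$ and $v'$. Glue the two boundary circles so that red points are matched with red points, and blue with blue. We call the result a \emph{sum} of $D$ and $D'$.
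\end{defn}

Every crossing of a plane meander is good, since its four corners are distinguished by the sides of the two curves on which they lie.

\begin{lem}\label{lem:sum}
If $D$ and $D'$ have $n$ and $n'$ crossings, then their sum is a meander on the connected sum $\Sigma\#\Sigma'$, with $n+n'-2$ crossings. If $D$ is a plane meander, then the curves of the sum have the same homology classes modulo $2$ on $\Sigma'$ as those of $D'$.
\end{lem}

\begin{proof}
Removing the disc turns each curve into an arc, and the gluing joins the two arcs of each colour into a simple closed curve. A meander with one crossing has at most three faces, by Euler's formula. So $n\ge2$, and the new curves do cross.

Before the gluing, all complementary regions on both sides are discs. Since $v$ is good, each region on the side of $D$ meets the gluing circle in at most one interval. Attaching a disc to a disc along one boundary interval gives a disc, so the new curves fill.

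If $\Sigma$ is the sphere, then the sum differs from $D'$ only inside a disc, which proves the last statement.
\end{proof}

\begin{lem}\label{lem:gadget}
Let $\Sigma'$ be a closed connected surface. For every sufficiently large even $c$, there is a meander on $\Sigma'$ with $c$ crossings, one of which is good.
\end{lem}

\begin{proof}
Fix a plane meander $Z$ with two crossings $v,w$ that have no face in common. For instance, take the boundaries of two thickened combs whose teeth cross in a large grid. The sum of $Z$, at $v$, with any meander lies on the same surface as that meander, and has $w$ as a good crossing. The number of crossings increases by a fixed even number.

There are meanders with two crossings on the sphere, on the torus (straight curves in the classes $(1,0)$ and $(1,2)$), and on $\RP$ (a line and a conic meeting it twice). Taking sums of these, and using $Z$ to supply good crossings, we obtain a meander with an even number of crossings on every closed connected surface. A sum with a plane meander increases this number by any prescribed even amount. A last sum with $Z$ provides the good crossing.
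\end{proof}

\section{Proofs of the Enumerative Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
Take a meander on $\Sigma$ with $n$ crossings and with both curves balanced. Cutting creates no loops. So Proposition~\ref{prop:planarize} and Lemma~\ref{lem:balanced} turn the meander, by at most $C\sqrt n$ moves, into a member of $\cP_0(n,K)$ with $K=\lceil C\sqrt n\,\rceil$. Lemma~\ref{lem:count} and Corollary~\ref{cor:planarcount} give \eqref{eq:bal}.

For the lower bound, fix a meander $D'$ counted by $b_\Sigma(n_0)$. There are at least $M_k/(8k)$ plane meanders with $2k$ crossings. Taking the sum of one of them with $D'$ requires a bounded number of moves. By Lemma~\ref{lem:sum}, the result is counted by $b_\Sigma(n_0+2k-2)$. Hence Lemma~\ref{lem:count} gives
\[
b_\Sigma(n_0+2k-2)\ \ge\ k^{-C'}M_k,\qquad k\ge2,
\]
where $C'$ depends on $D'$. This proves the statement about the limit.

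A simple closed curve is separating exactly when its homology class modulo $2$ is zero. So both arguments apply also to separating curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The road of a projective meander cuts the complement of the line into discs, so the two curves fill $\RP$. Both are balanced. The matching is determined by this meander together with an edge of the river, a direction on that edge and a side of it. Thus
\[
\pmn_n\le4n\,b_{\RP}(n),
\]
and the upper bound in \eqref{eq:proj} follows from \eqref{eq:bal}.

For the lower bound, put $k=\lceil n/2\rceil$. A closed meander with $2k$ crossings is given by an upper and a lower non-crossing matching. If $n=2k$, place the upper matching on $1,\ldots,n$ and the lower one on $n+1,\ldots,2n$. If $n=2k-1$, first delete the last crossing. This leaves one unmatched point on each side, and neither of them lies under an arch. Place the two partial matchings as before, and join the two unmatched points. In both cases we obtain a projective meander from which the closed meander can be recovered. This proves \eqref{eq:proj}, and with it the first limit in \eqref{eq:projlim}.

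\medskip
For the ratio we follow the contraction argument of \cite[Section 2]{Arg}, and use the following statement, which is \cite[Lemma 4]{Arg}. Suppose that $\beta_j\ge0$, $\beta_0>0$ and $a_N=\sum_{j=0}^N\binom Nj\beta_j$. If $a_N^{1/N}\to\lambda\in(1,\infty)$, then $a_N/a_{N-1}\to\lambda$.

Fix $r\in\{1,2\}$, and consider a matching counted by $\pmn_n$, where $n=2N+r$. For $1\le i\le N$, say that site $i$ is \emph{occupied} if the matching contains both
\[
\{2i-1,\,2i\}\qquad\text{and}\qquad\{n+2i,\,n+2i+1\}.
\]
This means that the road zigzags through the crossings $2i-1$, $2i$, $2i+1$. Delete these two pairs and relabel the remaining points in order. This contracts the zigzag to a single crossing. It is a bijection from the matchings in which site $i$ is occupied onto all matchings counted by $\pmn_{n-2}$. The other $N-1$ sites correspond, in order, to the sites of the smaller matching, and each is occupied before the contraction exactly when it is occupied afterwards.

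Let $\beta_j$ be the number of projective meanders with $2j+r$ crossings and no occupied site. Contracting all occupied sites gives
\[
\pmn_{2N+r}=\sum_{j=0}^N\binom Nj\beta_j,\qquad \beta_0=\pmn_r>0 .
\]
We have already shown that $\pmn_{2N+r}^{1/N}\to R^2>1$. The quoted lemma gives the second limit in \eqref{eq:projlim} along both residue classes modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
The limit follows from \eqref{eq:genus}, whose two inequalities we prove in turn.

\medskip\noindent\textbf{Upper bound.}
Take a meander on $\Sigma$ with $n$ crossings. Proposition~\ref{prop:planarize} turns it into a planar diagram with at most $C\sqrt n$ ends. Apply Proposition~\ref{prop:odd} to each component, with $k=\lceil n^{1/4}\rceil$. The number of further cuts is at most
\[
\frac{2n}{k}+6Ck\sqrt n\ \le\ C'n^{3/4}.
\]
The meander has thus been turned, by $O(n^{3/4})$ moves, into a member of $\cP(n,K)$ with $K=O(n^{3/4})$. The upper bound follows from Lemma~\ref{lem:count} and Corollary~\ref{cor:planarcount}.

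\medskip\noindent\textbf{Lower bound.}
Let $\Sigma_1$ be the torus if $\Sigma$ is orientable, and the Klein bottle otherwise. Take a configuration counted by $\overline M_n$ or by $\widetilde M_n$, and remove small discs around the two poles. Each of the two boundary circles carries one blue point and at most one red point. So the circles can be glued, with colours matching, in either orientation. Choose the gluing that produces $\Sigma_1$.

We now have two simple closed curves on $\Sigma_1$ with $n$ crossings. They need not fill $\Sigma_1$, but their regular neighbourhood defines a meander $D_0$ on some closed surface $\Sigma_0$. The Euler genus of $\Sigma_0$ is at most $2$, with equality only if $\Sigma_0=\Sigma_1$. Moreover, $\Sigma_0$ is orientable if $\Sigma_1$ is. Hence $\Sigma_0$ is the sphere or the torus in the orientable case, and the sphere, $\RP$ or the Klein bottle in the non-orientable case. Since $\Sigma$ has Euler genus at least $2$, in every case we can write
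\[
\Sigma=\Sigma_0\#\Sigma'
\]
for some closed connected surface $\Sigma'$.

At most three surfaces $\Sigma'$ are needed. By Lemma~\ref{lem:gadget}, we can fix on each of them a meander with a good crossing, all having the same number $c+2$ of crossings. The sum of the appropriate one with $D_0$ is a meander on $\Sigma$ with $n+c$ crossings.

This meander is obtained by a bounded number of moves from the tube of the original configuration. The configurations give at least $\max(\overline M_n,\widetilde M_n)/8$ different tubes. Lemma~\ref{lem:count} therefore yields
\[
m_\Sigma(n+c)\ \ge\ n^{-C}\max\bigl(\overline M_n,\widetilde M_n\bigr),\qquad n\ge2,
\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
On the sphere and on $\RP$ all curves are balanced, so Theorems~\ref{thm:bal} and~\ref{thm:proj} give growth rate $R$ there. On every other surface the growth rate is $\widehat R$, by Theorem~\ref{thm:genus}. Since $R\le\overline R$, each of the three statements is equivalent to $\widehat R=R$.
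\end{proof}

\end{document}
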